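\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Higher Milnor monodromy of exceptional arrangements]
{On the higher Milnor monodromy of $G_{31}$ and of the other exceptional reflection arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimca and Sticlaru proved that the monodromy is trivial on the first cohomology group of the Milnor fiber of the reflection arrangement of type $G_{31}$. We determine this monodromy in all degrees. We do the same for $G_{29}$ and $G_{32}$, and we determine the monodromy in degree two for the exceptional groups of rank at least five. The proofs combine the Hodge--Riemann relations with the residues of explicit logarithmic forms.
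\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset GL_n(\C)$ be an irreducible complex reflection group, and let $f=0$ be a reduced equation, of degree $d$, of its arrangement $\A(G)$. Multiplication by $\exp(2\pi i/d)$ acts on the Milnor fiber $F(G):f=1$ and induces the monodromy operators $h^j$ on $H^j(F(G),\C)$. They have finite order, so they are determined by their characteristic polynomials $\Delta^j(G)\in\Q[T]$. We write $\Phi_r$ for the $r$-th cyclotomic polynomial.

The operator $h^1$ is known for every $G$, by M\u acinic--Papadima--Popescu \cite{MPP}, Dimca \cite{D} and, in the last case $G_{31}$, Dimca--Sticlaru \cite{DS}, who found $\Delta^1(G_{31})=\Phi_1^{59}$. The difficult point in \cite{DS}, the absence of eigenvalues of order $6$, was proved again in \cite{BDY} and, without a computer, in \cite{Sa}. It is now a special case of a theorem of Xie, Yu and Zheng \cite{XYZ} on all essential line arrangements.

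Much less is known in higher degrees. Settepanella \cite{Se} computed all the $h^j$ for the real groups $G_{28}=F_4$ and $G_{30}=H_4$; see also \cite{DL}, and \cite{DS2} for an algorithm which in general depends on a conjecture. Marin \cite{Ma} and Garnier \cite{Ga} studied by computer the Milnor fiber of the discriminant, which only sees linear characters of $G$. Our main result extends the theorem of \cite{DS} to all degrees.

\begin{thm}\label{thm31}
One has
$$\Delta^2(G_{31})=\Phi_1^{1091}\Phi_3,\qquad
\Delta^3(G_{31})=(T^{60}-1)^{5376}\,\Phi_1^{1033}\Phi_3 .$$
The Betti numbers of $F(G_{31})$ are $1$, $59$, $1093$ and $323595$.
\end{thm}

The method also settles the two remaining exceptional groups of rank four.

\begin{thm}\label{thm4}
One has
\begin{align*}
\Delta^2(G_{29})&=\Phi_1^{491}\Phi_2^4,&
\Delta^3(G_{29})&=(T^{40}-1)^{1536}\,\Phi_1^{453}\Phi_2^4,\\
\Delta^2(G_{32})&=\Phi_1^{471}\Phi_2^{16}\Phi_4^{22},&
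\Delta^3(G_{32})&=(T^{40}-1)^{1296}\,\Phi_1^{433}\Phi_2^{16}\Phi_4^{22}.
\end{align*}
\end{thm}

\begin{thm}\label{thm5}
The operator $h^2$ is the identity for $G_{33}$, $E_6$, $E_7$ and $E_8$, while $\Delta^2(G_{34})=\Phi_1^{6070}\Phi_3$.
\end{thm}

In rank three, $h^1$ determines $h^2$. Hence $h^2$ is now known for every exceptional group, and all the $h^j$ are known for those of rank at most four. We do not treat the infinite series, nor the degrees $j\ge3$ in rank at least five. The proofs also show that the part of $H^2(F(G),\C)$ with eigenvalues $\ne1$ is pure of weight $2$. Its Hodge numbers are $(2,0,2)$, $(1,0,1)$ and $(27,6,27)$ for $G_{29}$, $G_{31}$ and $G_{32}$ respectively.

We use the known results on $h^1$, the standard tables in \cite{OT} and \cite{At} and, for $G_{34}$ only, one homology group computed in \cite{Ma}. All the other computations are done by hand.

The second section contains two general tools. One is an inequality coming from the Hodge--Riemann relations, which are used in a related way for $1$-forms in \cite{XYZ}. The other describes holomorphic classes by linear systems, an idea going back to Zariski and Esnault \cite{E}, see also \cite{BDS}. The third section describes $\A(G_{31})$ by means of Maschke's quartics, and the fourth proves Theorem \ref{thm31}. The last three sections deal with the other groups.

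\section{Positivity and residues for plane arrangements}

Let $S=\C[x,y,z,t]$ and let $\A:f=0$ be an essential arrangement of $d$ planes in $\PP^3$, with complement $U$ and Milnor fiber $F$. Fix $0<k<d$ and set $\alpha=k/d$, $\lambda=\exp(-2\pi i\alpha)$. Then $H^j(F,\C)_\lambda=H^j(U,L)$, where the rank one local system $L$ has a de Rham complex made of forms $\omega f^{-\alpha}$, with $\omega$ homogeneous of degree $k$. The dimension of this space depends only on the order of $\lambda$, and complex conjugation exchanges $k$ and $d-k$. Moreover
\begin{equation}\label{euler}
\sum_j(-1)^j\dim H^j(U,L)=\chi(U),\qquad H^j(F,\C)_1=H^j(U,\C).
\end{equation}

An \emph{edge} is a line or a point $Z$ which is an intersection of planes of $\A$. Let $n_Z$ be the number of planes containing $Z$, and put
$$\nu_Z=\alpha n_Z-\operatorname{codim}Z .$$
The edge is \emph{dense} if these planes form an irreducible arrangement. It is \emph{resonant} if it is dense and $\nu_Z$ is an integer.

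Blow up the dense points and then the dense lines. This gives a normal crossing compactification $X$ of $U$, with exceptional divisors $E_Z$. The direct image $\LL$ of $L$ on $X$ vanishes along the planes and the non-resonant $E_Z$, and is a local system elsewhere. Set
$$W=H^2(X,\LL),\qquad V_Z=H^2(E_Z,\LL),\qquad V=\bigoplus_Z V_Z,$$
and let $\eta_Z\in V_Z$ be the restriction of $\eta\in W$.

The normalization $Y$ of $X$ in $F$ is a projective orbifold with a $\mu_d$-action. The spaces $W$ and $V_Z$ are eigenspaces in the cohomology of $Y$ and of its boundary divisors, so the usual Hodge theory applies, see \cite[Section 1]{St}. No three of the $E_Z$ meet. Also $H^0(\LL)=0$ on each $E_Z$ and each $E_Z\cap E_{Z'}$, since these meet the strict transform of a plane. As $H^4(U,L)=0$, the weight spectral sequence gives exact sequences
\begin{gather}
0\to W\to H^2(U,L)\to\bigoplus_ZH^1(E_Z,\LL)(-1)\xrightarrow{\gamma}H^3(X,\LL),\label{s1}\\
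0\to Gr_4H^3(U,L)\to V(-1)\xrightarrow{\gamma}H^4(X,\LL)\to0.\label{s2}
\end{gather}
Here $\gamma$ is the Gysin map and $Gr_4$ is the graded piece of weight $4$. By the hard Lefschetz theorem, $H^4(X,\LL)\cong W(-1)$. The local terms are as follows.

\smallskip
(a) If $Z$ is a resonant line, then $E_Z=P_Z\times Z$, where $P_Z$ is the pencil of planes through $Z$. The sheaf $\LL|E_Z$ is an exterior product. Its first factor has exponent $\alpha$ at $n_Z$ points. Its second factor has as exponent the fractional part of $\alpha n_o$ at each point $o\in Z$ which is an edge. Such a sheaf on $\PP^1$, with $r>0$ nonzero exponents of sum $\beta$, has cohomology only in degree one, with $h^{1,0}=\beta-1$ and $h^{0,1}=r-\beta-1$. So if the second factor is not constant, then $H^1(E_Z,\LL)=0$ and $V_Z=H^1(P_Z)\otimes H^1(Z)$. If it is constant, then $H^1(E_Z,\LL)=H^1(P_Z)$ and $V_Z=0$.

\smallskip
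(b) If $Z$ is a resonant point, let $U_Z\subset\PP^2$ be the complement of the local arrangement. Then $H^1(E_Z,\LL)=H^1(U_Z,L)$, and $V_Z$ injects into $H^2(U_Z,L)$. The Euler characteristic gives
\begin{equation}\label{dimV}
\dim V_Z=\chi(U_Z)+\sum_{Z'}(2-n_{Z'})+2\dim H^1(U_Z,L),
\end{equation}
where $Z'$ runs over the resonant lines through $Z$. By \cite{D}, the factor of $\Delta^1$ prime to $\Phi_1$ is $\Phi_3$ for $A_3$, $G(4,4,3)$ and $G(4,2,3)$. It is $\Phi_3^2$ for $G(3,3,3)$ and $\Phi_2^2\Phi_4^2$ for $G_{25}$. It is $1$ for $A_5$ and for the exceptional groups of rank at least four \cite{D,DS}.

\smallskip
(c) Let $\Omega$ be the contraction of $dx\wedge dy\wedge dz\wedge dt$ with the Euler field. For $g\in S_{k-4}$, the form $g\Omega f^{-\alpha}$ has order $\mult_Zg-\nu_Z$ along $E_Z$, relative to a logarithmic volume form. Taking residues identifies $V_Z^{2,0}$, for $Z$ resonant, with the following space of polynomials of degree $k-4$.
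\begin{itemize}
\item For $Z=(0:0:0:1)$, it consists of the $\phi(x,y,z)t^{k-4-\nu_Z}$ with multiplicity $>\nu_{Z'}$ along each dense line $Z'\ni Z$.
\item For $Z=\{x=y=0\}$, it is spanned by the $\phi(x,y)\psi(z,t)$ such that $\deg\phi=\nu_Z$ and $\psi$ has order $>\nu_o-\nu_Z$ at each dense point $o\in Z$.
\end{itemize}
The inequalities say that the residue is holomorphic on the cyclic cover.

\smallskip
When $\A=\A(G)$, we let $\sigma\in G$ act by
$$\omega f^{-\alpha}\mapsto(\det\sigma)^{-1}(\sigma^*\omega)f^{-\alpha},$$
so that $g\Omega f^{-\alpha}$ transforms like $g$. Up to a root of unity, this is the action of an automorphism of $Y$. Hence it preserves the Hodge types and the Hermitian intersection forms, and all the maps above are equivariant. The action on the spaces in (c) is by substitution, in coordinates adapted to $\C^4=Z\oplus Z^\perp$. We write $s_H$ for a generator of the pointwise stabilizer of $H\in\A$.

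\begin{prop}\label{norm}
The Hodge components of $W$ and of the $V_Z$ carry natural Hermitian norms such that, for $\eta\in W^{a,b}$, the following hold.
\begin{enumerate}
\item $\|\eta\|^2=\sum_{Z\subset H}\|\eta_Z\|^2$ for every $H\in\A$. Hence
$$d\,\|\eta\|^2=\sum_Zn_Z\|\eta_Z\|^2.$$
\item Let $D$ be a surface in $\PP^3$. If $(a,b)=(1,1)$, assume that each component of $D$ meets $U$ and that $L$ is nontrivial on its smooth part. Then
$$\deg D\,\|\eta\|^2\ge\sum_Z\mult_ZD\,\|\eta_Z\|^2 .$$
\end{enumerate}
\end{prop}

\proof
For a divisor $B$ on $X$ put $I(B)=(-1)^a\int_Y[B]\,\eta\,\bar\eta$. If $B$ is prime, then $I(B)$ is a positive multiple of $(-1)^a\int_{B'}\eta\bar\eta$, where $B'$ is an equivariant resolution of the preimage of $B$ in $Y$. This is zero if $\LL|B=0$, and it is nonnegative if $a\ne1$.

If $\LL$ is generically a nontrivial local system on $B$, then $H^4(B',\C)_\lambda=0$. So $\eta|B'$ is primitive for an invariant K\"ahler class, and $I(B)\geq0$ for $a=1$ as well. For the same reason every class in $V_Z$ is primitive. Thus $I(E_Z)=\|\eta_Z\|^2$ for the Hodge norm on $V_Z^{a,b}$.

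Define $\|\eta\|^2$ as the value of $I$ on a general plane. The total transform of $D$ is the sum of its strict transform and of $\sum_Z(\mult_ZD)E_Z$, which gives (1) and (2). Finally, if $\|\eta\|=0$, then all the $\eta_Z$ vanish by (1), so $I$ vanishes on an ample divisor. The class $\eta$ is primitive since $H^6(X,\LL)=0$, and the Hodge--Riemann relations give $\eta=0$.
\endproof

\begin{cor}\label{inj}
For each $H\in\A$ the map $W\to\bigoplus_{Z\subset H}V_Z$ is injective. If $\A=\A(G)$, then every eigenvalue of $s_H$ on a submodule $W'\subset W$ occurs on the image of $W'$ in some $V_Z$ with $Z\subset H$. In particular, if all these eigenvalues are $1$, for all $H$, then $G$ acts trivially on $W'$.
\end{cor}

Call $g\in S_{k-4}$ \emph{logarithmic} if $\mult_Zg\ge\nu_Z$ for all dense $Z$, and call $Z$ a \emph{pole} of $g$ when equality holds. The \emph{residue} of $g$ at a resonant edge $Z$ is its part of degree $\nu_Z$ in the coordinates normal to $Z$. Let $J$ be the space of logarithmic polynomials whose residues all lie in the spaces $V_Z^{2,0}$. Equivalently, the double residues of $g\Omega f^{-\alpha}$ vanish.

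\begin{lem}\label{res}
\begin{enumerate}
\item The cokernel of the residue map $J\to V^{2,0}$ is isomorphic to $W^{2,0}$, equivariantly if $\A=\A(G)$.
\item If a logarithmic polynomial has exactly one pole $Z$, then its residue is a nonzero vector of $V_Z^{2,0}$ orthogonal to the image of $W^{2,0}$.
\end{enumerate}
\end{lem}

\proof
The space $F^3H^3(U,L)$ consists of the forms $g\Omega f^{-\alpha}$ with $g$ logarithmic, and $J$ is its part of weight at most $4$. So (1) is the $(3,1)$ part of \eqref{s2}. In (2), the residue $r$ is holomorphic and $\gamma(r)=0$. Hence $\int_{E_Z}r\,\bar\eta_Z=\int_X\gamma(r)\,\bar\eta=0$ for all $\eta\in W^{2,0}$.
\endproof

\begin{lem}\label{pure}
If $H^1(E_Z,\LL)=0$ for all dense lines $Z$, then $H^2(U,L)=W$.
\end{lem}

\proof
Let $r=(r_Z)$ be an element of $\ker\gamma$ in \eqref{s1}, of pure Hodge type. The divisors over points are disjoint, and their normal bundles are pulled back from $\mathcal O_{\PP^2}(-1)$. So $\int\gamma(r)\overline{\gamma(r)}$ is a nonzero multiple of $\sum\|r_Z\|^2$, where $\|r_Z\|$ is the Hodge norm of the restriction to a general line. This restriction is injective by the Lefschetz theorem, so $r=0$.
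\endproof

\section{On the arrangement of type $G_{31}$}

The group $G=G_{31}$ has order $46080$ and contains $G(4,2,4)$. We use Maschke's quartics \cite{Mas}, numbered as in \cite{DS}. Set
\begin{gather*}
a=x^4+y^4+z^4+t^4,\\
b_1=x^2y^2+z^2t^2,\quad b_2=x^2z^2+y^2t^2,\quad b_3=x^2t^2+y^2z^2,\\
A_1=a-6(b_1+b_2+b_3),\qquad A_{j+1}=a+6(b_1+b_2+b_3)-12b_j\quad(j=1,2,3),\\
A_5=-2a-24xyzt,\qquad A_6=-2a+24xyzt .
\end{gather*}
The group $G$ permutes the $A_i$ as the full symmetric group. Each difference $D_{ij}=A_i-A_j$ is a product of four linear forms, for instance $D_{56}=-48xyzt$ and $D_{12}=-12(x^2+y^2)(z^2+t^2)$. One can take $f=\prod_{i<j}D_{ij}$.

The sum of three distinct $A_i$ is a constant times the square of a smooth quadric, and complementary triples give the same quadric. The ten quadrics are
\begin{gather*}
Q_{156},\,Q_{256}=x^2+y^2\pm(z^2+t^2),\qquad Q_{356},\,Q_{456}=x^2-y^2\pm(z^2-t^2),\\
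Q_{125},\,Q_{126}=xy\pm zt,\quad Q_{135},\,Q_{136}=xz\pm yt,\quad Q_{145},\,Q_{146}=xt\pm yz .
\end{gather*}

The dense edges form four orbits \cite[Table C.12]{OT}. We label each edge using the equalities among the $A_i$ that hold on it.
$$\begin{array}{c|c|c|c|c|c}
\text{kind}&\text{representative}&\text{its label}&\text{type}&n_Z&\text{number}\\ \hline
\ell&x=y=0&12|34|56&G(4,2,2)&6&30\\
m&x=y=z&234&A_2&3&320\\
p&(0:0:0:1)&56&G(4,2,3)&15&60\\
q&(1:1:1:i)&1234&A_3&6&480
\end{array}$$
The values of the $A_i$ are $(1,1,1,1,-2,-2)$ at $p$ and $(4,4,4,4,-8\mp24i)$ at $q$. The only other line with label $12|34|56$ is $\ell':z=t=0$. The points with label $56$ are the four coordinate points. The edges on $\ell$ are six points of kind $p$. The edges on $m$ are three points of kind $p$, six of kind $q$, and three which are not dense.

We say that a triple \emph{splits} a pair if it contains exactly one of its elements. The following multiplicities can be read off at the representatives.
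\begin{itemize}
\item Kind $\ell$: $D_{ij}$ has multiplicity $2$ if $ij$ is a pair of the label. A quadric has multiplicity $1$ if its triple splits the three pairs.
\item Kind $p$: $D_{ij}$ has multiplicity $3$ if $ij$ is the label, and $2$ if $ij$ is disjoint from it. A quadric has multiplicity $1$ if its triple splits the label.
\item Kinds $m$ and $q$: $D_{ij}$ has multiplicity $1$ if $i$ and $j$ belong to the label.
\end{itemize}
All the other multiplicities are zero. In particular the union $\mathcal Q$ of the ten quadrics has degree $20$, and multiplicities $4$ along $\ell$ and $6$ at $p$. The plane $x=y$ cuts $Q_{156}$ in a smooth conic, so $L$ is nontrivial on this quadric. By symmetry, Proposition \ref{norm}(2) applies to $\mathcal Q$ for all Hodge types.

The elementary symmetric functions $s_j$ of the $A_i$ satisfy $s_1=0$ and $4s_4=s_2^2$, see \cite[Section 3]{DS}. Therefore
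\begin{equation}\label{sextic}
\prod_i(u-A_i)=(u^3+f_8u+f_{12})^2+f_{20}u+f_{24},
\end{equation}
with $f_j$ an invariant of degree $j$. The $f_j$ have no common zero in $\PP^3$ and the product of their degrees is $|G|$, so they are basic invariants.

\begin{lem}\label{inv}
An invariant of degree $36$ which vanishes on $\ell$ and at $q$, and has multiplicity at least $7$ at $p$, is zero.
\end{lem}

\proof
On $\ell$ one has $f_{20}=f_{24}=0$, while $f_8$ and $f_{12}$ are algebraically independent. So the invariant is $g=c\,f_8^2f_{20}+c'f_{12}f_{24}$.

Restrict to $m$ and normalize by $A_2=1$. The sextic \eqref{sextic} has the triple root $u=1$. Writing $f_8=6v-3$, this means that
\begin{equation}\label{onm}
f_{12}=2-6v-6v^2,\qquad f_{20}=72v^3,\qquad f_{24}=-72v^3-36v^4 .
\end{equation}
The third derivative at $u=1$ gives $12v(3-v)=D_{21}D_{25}D_{26}$. The sextic is a square at $p$ but not at $q$, and $D_{12}|m$ has a double zero at $p$. Hence $v$ has a double zero at $p$, and $v(q)=3$.

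Now $g=72(9c-2c')v^3+O(v^4)$, so the condition at $p$ gives $9c=2c'$. At $v=3$ both $f_8^2f_{20}$ and $f_{12}f_{24}$ are positive. Therefore $c=c'=0$.
\endproof

\begin{lem}\label{stab}
The stabilizer of $\ell$ acts on $P_\ell$ as the octahedral group. It acts irreducibly on $\C[x,y]_j\otimes\C[z,t]_1$ for $j=1,3$.
\end{lem}

\proof
The stabilizer preserves the octahedron $xy(x^4-y^4)=0$, and contains the rotation of order four given by $(ix,y,iz,t)$. The map $(z,t,x,y)$ exchanges $\ell$ and $\ell'$ and fixes all the $A_i$. So the stabilizer of $\ell$ permutes transitively the pairs $12$, $34$, $56$, that is, the three axes. This proves the first claim.

The subgroup $G(4,2,2)$ acting on $z,t$ alone is irreducible on $\C[z,t]_1$. So every submodule has the form $M\otimes\C[z,t]_1$. The binary octahedral group is irreducible on binary forms of degree $1$ and $3$, which gives the second claim.
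\endproof

\section{The computation for $G_{31}$}

For $\eta\in W^{a,b}$, let $N_\ell,N_m,N_p,N_q$ be the sums of the $\|\eta_Z\|^2$ over the edges of each kind.

\begin{lem}\label{most}
One has $W^{1,1}=0$ for all $k$, and $W^{2,0}=0$ for $k\notin\{30,40,50\}$.
\end{lem}

\proof
The line $m$ is resonant only for $k=20,40$. By (a), $V_m$ is then one-dimensional, of type $(0,2)$ and $(2,0)$ respectively.

The point $q$ is resonant when $10$ divides $k$, and $\chi(U_q)=2$. By \eqref{dimV}, $V_q=0$ for $k=20,40$, and $\dim V_q=2$ for $k=10,30,50$. By (c), $V_q^{2,0}$ has dimension $1$ for $k=30$, and is a pencil of conics for $k=50$. By conjugation, $V_q^{1,1}$ is always zero, and $V_q^{2,0}=0$ for $k=10$.

So $N_m=N_q=0$ in the cases of the lemma. Proposition \ref{norm}, with $D=\mathcal Q$, gives
$$20\|\eta\|^2\ge4N_\ell+6N_p\ge\tfrac25(6N_\ell+15N_p)=24\|\eta\|^2 .$$
Hence $\eta=0$.
\endproof

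\begin{lem}\label{poles}
For $k=30$ and $k=50$ there is a logarithmic polynomial whose only pole is $\ell$. For $k=40$ there is one whose only pole is $p$.
\end{lem}

\proof
\emph{The case $k=30$.} Here $(\nu_\ell,\nu_m,\nu_p,\nu_q)=(1,-\frac12,\frac92,0)$. Put
\begin{gather*}
R=Q_{126}Q_{156}Q_{456},\qquad R'=Q_{125}Q_{256}Q_{356},\\
g=D_{23}D_{45}D_{16}\,Q_{135}\,R\,(R-R')\in S_{26}.
\end{gather*}
The product of the three quartics vanishes at all points of kind $q$. It has multiplicity at least $2$ along the lines of kind $\ell$ whose label contains $23$, $45$ or $16$. Along the other lines the multiplicities are as follows.
$$\begin{array}{c|ccc}
&Q_{135}&R&R'\\ \hline
12|34|56&1&0&0\\
12|35|46,\ \ 13|24|56,\ \ 15|26|34&0&1&1\\
13|25|46,\ \ 14|26|35,\ \ 15|24|36&0&2&1\\
14|25|36&1&3&0
\end{array}$$
Moreover $R'=R$ on $\ell'$ and $R'=-R$ on $\ell$. So $g$ has multiplicity $1$ along $\ell$, and at least $2$ along the other $29$ lines.

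At the points of kind $p$, the three quartics contribute $7$ for the labels $23,45,16$, and $2$ for the other labels. The multiplicities of $(Q_{135},R,R')$ are $(1,1,1)$ for $12,34,56$, they are $(1,3,1)$ for $14,25,36$, and they are $(0,2,2)$ for the six remaining labels. So $g$ has multiplicity at least $5$ at all these points.

\smallskip
\emph{The case $k=50$.} Put
$$g=fg_1/g_2\in S_{46},\qquad g_1=zt\,Q_{136}Q_{156},\qquad g_2=D_{12}D_{14}D_{15}D_{35}D_{56}.$$
The inequality $\mult_Zg>\nu_Z$ says that $\mult_Zg_2-\mult_Zg_1$ is at most $2,2,5,3$ for the kinds $\ell,m,p,q$ respectively. The five pairs in $g_2$ form a tree, so this holds for the kinds $m$ and $q$. Note that $zt$ vanishes wherever $Q_{125}$ and $Q_{126}$ both do.

Among the lines of kind $\ell$, the multiplicity of $g_2$ exceeds $2$ only for the labels $12|34|56$, $12|35|46$, $14|26|35$ and $14|23|56$, where it is $4$. The quadric $Q_{136}$ vanishes for all four labels, $Q_{156}$ for the second and third, and $zt$ for the fourth and on $\ell'$. Along $\ell$ the difference of multiplicities is exactly $3$, so $\ell$ is a pole.

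Among the points of kind $p$, the multiplicity of $g_2$ is $7$ for the labels $12,14,35,56$. It is $6$ for $23,26,34,46,24,36$, and at most $3$ otherwise. Now $Q_{136}$ vanishes for the first eight of these labels, $Q_{156}$ for $12,14,35,36$, and $zt$ for $56,24$. So the difference is at most $5$.

\smallskip
\emph{The case $k=40$.} Here $(\nu_\ell,\nu_m,\nu_p,\nu_q)=(2,0,7,1)$. Put
$$g_0=Q_{125}^3\,D_{12}D_{15}D_{25}\,D_{34}D_{36}D_{46}\in S_{30}.$$
It has multiplicity at least $3,1,2$ on the edges of kinds $\ell,m,q$ respectively. It has multiplicity $7$ at the $36$ points of kind $p$ on $Q_{125}$, and $9$ at the others. These $36$ points form the grid cut out by the $12$ lines of kind $\ell$ on this quadric, six in each ruling. Five tangent planes cover the ten lines which miss $p$. Multiply $g_0$ by their equations and by a general linear form.
\endproof

\begin{prop}\label{hol}
One has $W^{2,0}=0$ for $k=30,50$, and $\dim W^{2,0}=1$ for $k=40$.
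\end{prop}

\proof
Let $k=30$ or $50$. By (c), the space $V_\ell^{2,0}$ is $\C[x,y]_{\nu_\ell}\otimes\C[z,t]_1$ times a fixed binary form, with $\nu_\ell=1$ or $3$. It is irreducible by Lemma \ref{stab}. By Lemmas \ref{res}(2) and \ref{poles}, the image of $W^{2,0}$ in it is a proper submodule, hence zero. So $60\|\eta\|^2=6N_q$ for $\eta\in W^{2,0}$.

Since $\dim S_{29}=4960>10\cdot480$, some surface of degree $29$ has multiplicity at least $3$ at all the points of kind $q$. Thus $29\|\eta\|^2\ge3N_q=30\|\eta\|^2$, and $\eta=0$.

Let $k=40$. Then $V_\ell=V_q=0$. By (c), $V_p^{2,0}$ consists of the plane septics which are triple at the three coordinate points and contain the $16$ points $x^4=y^4=z^4$. In such a septic all exponents are at most $4$, and the coefficients of monomials with congruent exponents modulo $4$ have sum zero. So a basis is
$$x^3(y^4-z^4),\qquad y^3(z^4-x^4),\qquad z^3(x^4-y^4).$$
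This space is irreducible under $G(4,2,3)$. As before, $W^{2,0}$ maps to zero in it.

Only the lines of kind $m$ remain. The space $V_m$ is spanned by the form $\psi=(\psi_q\psi_p^4)^2$ on $m$, where $\psi_q$ and $\psi_p$ define the points of kinds $q$ and $p$. The reflections fixing $m$ pointwise fix $\psi$. By Corollary \ref{inj}, $G$ acts trivially on $W^{2,0}$. So $\eta$ is determined by the single restriction $\eta_m$, and $\dim W^{2,0}\le1$.

The stabilizer of $m$ has order $144$. It is generated by the scalar $i$, the permutations of $x,y,z$, and the reflections in $t=0$ and $x+y+z+t=0$. Each generator multiplies $\psi_q\psi_p^4$ by $\pm1$, and so fixes $\psi$. Hence $(V^{2,0})^G\ne0$. But $J^G=0$ by Lemma \ref{inv}, so $W^{2,0}\ne0$ by Lemma \ref{res}(1).
\endproof

\begin{prop}\label{pure31}
One has $H^2(U,L)=W$ for all $k$.
\end{prop}

\proof
By (a), Lemma \ref{pure} applies unless $k=20$ or $40$. By conjugation we may take $k=40$. Let $r=(r_Z)\in\ker\gamma$ have pure Hodge type. Then $r_m=0$ and $r_\ell\in H^1(P_\ell)$. The normal bundle of $E_\ell$ has degree $1-6=-5$ on the curves $\{\mathrm{point}\}\times\ell$, since six points of $\ell$ were blown up. Computing $\int\gamma(r)\overline{\gamma(r)}$ as in Lemma \ref{pure}, we get
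\begin{equation}\label{form}
\sum_p\|r_p\|^2+\sum_q\|r_q\|^2+5\sum_\ell\|r_\ell\|^2
=2\operatorname{Re}\sum_\ell\langle r_\ell,r'_\ell\rangle .
\end{equation}
The sums run over all edges of the given kind. The class $r'_\ell\in H^1(P_\ell)$ is the sum of the restrictions of the six $r_p$, $p\in\ell$, to the curves $E_p\cap E_\ell=P_\ell$.

The space $H^1(E_p,\LL)$ is one-dimensional. It is spanned by the pull-back of $(u(u+1))^{-2/3}du$ under the morphism
$$u=\frac{x^4(y^4-z^4)}{y^4(z^4-x^4)}:E_p\to\PP^1 .$$
This map has degree $8$ on a general line, and restricts to $-x^4/y^4$ on $P_\ell$. So $r_p|P_\ell$ has squared norm $\frac12\|r_p\|^2$, and it is a multiple of $xy$ in $H^{1,0}(P_\ell)=\C[x,y]_2$.

By symmetry, the six points of $\ell$ give multiples of $xy$, $x^2+y^2$ and $x^2-y^2$, twice each. These three vectors are orthogonal, since they have distinct characters under $G(4,2,2)$. Hence $\|r'_\ell\|^2\le\sum_{p\in\ell}\|r_p\|^2$. Each point of kind $p$ lies on three lines of kind $\ell$, so the right side of \eqref{form} is at most
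$$\sum_\ell\Big(4\|r_\ell\|^2+\tfrac14\|r_\ell'\|^2\Big)\le4\sum_\ell\|r_\ell\|^2+\tfrac34\sum_p\|r_p\|^2 .$$
Therefore $r=0$.
\endproof

\proof[Proof of Theorem \ref{thm31}]
By Lemma \ref{most}, Propositions \ref{hol} and \ref{pure31}, and conjugation, $H^2(U,L)$ has dimension $1$ for $k=20,40$ and vanishes otherwise. The Poincar\'e polynomial of $U$ is
$$(1+13T)(1+17T)(1+29T)=1+59T+1091T^2+6409T^3,$$
so $\chi(U)=-5376$. Since $H^0(U,L)=H^1(U,L)=0$, the theorem follows from \eqref{euler}.
\endproof

\section{The group $G_{29}$}

The group $G=G_{29}$ is the stabilizer of $A_6$ in $G_{31}$. Its degrees are $4,8,12,20$, and its arrangement is $\prod_{i<j\le5}D_{ij}=0$, with $d=40$. The dense edges are:
\begin{itemize}
\item the $30$ lines of kind $\ell$, now with $n_\ell=4$;
\item the $160$ lines of kind $m$ and the $160$ points of kind $q$ whose label does not contain $6$;
\item the $20$ points with a label $i6$, of type $G(4,4,3)$, which we still call of kind $p$ and for which $n_p=12$;
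\item the $40$ points with a label $ij$, $i,j\le5$, of type $B_3$, which we call of kind $p'$ and for which $n_{p'}=9$.
\end{itemize}
The kinds $m$ and $p'$ are never resonant, and $q$ is resonant only for $k=20$. Since $\ell$ contains points of kind $p'$, Lemma \ref{pure} gives $H^2(U,L)=W$.

\begin{lem}
One has $W^{1,1}=0$ for all $k$, and $W=0$ for $k\ne20$.
\end{lem}

\proof
In these cases $N_q=0$. Proposition \ref{norm} gives $40\|\eta\|^2=4N_\ell+12N_p$ and, with $D=\mathcal Q$, also $20\|\eta\|^2\ge4N_\ell+6N_p$. Hence $N_\ell=0$ and $3N_p=10\|\eta\|^2$. The invariant octic
$$B=\tfrac1{144}\Big(\sum A_i^2-3A_6^2\Big)=\sum x^4y^4+2a\,xyzt+2x^2y^2z^2t^2$$
is triple at $p$. It is irreducible, since its section by $t=0$ is the Cremona transform of the Fermat quartic.

The octic meets the plane $x=y$ transversally at $(1:1:z:0)$, where $2z^4=-1$. This point is not defined over $\Q(i)$, so a plane of $\A$ through it contains the line $x-y=t=0$, and is therefore $x=y$. Thus $L$ is nontrivial on $B=0$. We get $8\|\eta\|^2\ge3N_p$, so $\eta=0$.
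\endproof

\begin{prop}
For $k=20$ one has $\dim W^{2,0}=2$.
\end{prop}

\proof
Here $\nu_\ell=\nu_q=0$, $\nu_m<0$, $\nu_p=3$ and $\nu_{p'}=\frac32$. The space $V_p^{2,0}$ is the sum of $\C xyz$ and of the irreducible $G(4,4,3)$-module spanned by the six monomials like $x^2y$. Consider
$$g=t^2D_{12}D_{45}Q_{123}Q_{124}Q_{126}\in S_{16}.$$
A label of kind $\ell$ containing neither $12$ nor $45$ is split by $123$ or by $126$. So $g$ vanishes on all the lines of kind $\ell$. The factor $D_{12}D_{45}$ vanishes at the $160$ points of kind $q$. By the rules of Section 3, $g$ has multiplicity at least $2$ at the points of kind $p'$, and at least $4$ at those of kind $p$ other than $(0:0:0:1)$. At this last point its residue is a multiple of $z(x^2+y^2)$.

By Lemma \ref{res}(2), the image of $W^{2,0}$ in $V_p$ lies in $\C xyz$. The reflections fixing $p$, $\ell$ or $q$ pointwise act trivially on $\C xyz$, $V_\ell^{2,0}$ and $V_q^{2,0}$ respectively. So $G$ acts trivially on $W^{2,0}$, which is then the cokernel of $J^G\to(V^{2,0})^G$.

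The stabilizer $\mathfrak S_4\times\mu_4$ of $q$ in $G_{31}$ lies in $G$, so the points of kind $q$ form two orbits of size $80$. The lines $V_q^{2,0}$, $\C xyz$ and $V_\ell^{2,0}=\C z^4t^4(z^4-t^4)^2$ are spanned by the initial forms of the invariants $A_6^4$, $A_6^2B$ and $B(A_6^2-16B)$. Hence $\dim(V^{2,0})^G=4$.

Let $C=A_6^3+f_8A_6+f_{12}$. By \eqref{sextic} one has $C^2=-(f_{20}A_6+f_{24})$. So $C$ vanishes on $\ell$. It does not vanish at $q$, by \eqref{onm} and since $A_6/A_2$ is not real there. The forms $A_6$ and $B$ are algebraically independent on $\ell$. Hence $A_6^4$, $A_6^2B$, $B^2$, $A_6C$ is a basis of $S_{16}^G$, and no nonzero element of $S^G_{16}$ vanishes both on $\ell$ and at $q$. Thus $J^G\to V^{2,0}$ is injective.

The lowest degrees of $G(4,4,3)$ and $B_3$ are $3$ and $2$. So an invariant is logarithmic exactly when it vanishes at $p$ and $p'$. Its residue at $p$ is then a multiple of $xyz$, so it has no double residues and lies in $J$. The two conditions are independent, since $A_6$ vanishes at neither point and $B$ vanishes only at $p$. Hence $\dim J^G=2$.
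\endproof

Thus the only eigenvalue $\neq 1$ of $h^2$ is $-1$, with multiplicity $4$. The Poincar\'e polynomial of $U$ is $(1+9T)(1+13T)(1+17T)$, and \eqref{euler} gives Theorem \ref{thm4} for $G_{29}$.

\section{The group $G_{32}$}

The group $G=G_{32}$ has center $\mu_6$, with quotient $PSp_4(3)$ of order $25920$. Its degrees are $12,18,24,30$, its coexponents are $1,7,13,19$, and $d=40$. Let $\ep=\exp(2\pi i/3)$, and choose $s_H$ to multiply the equation of $H$ by $\ep$.

There are two orbits of dense edges \cite[Appendix C]{OT}. The $90$ lines $\ell$ have $n_\ell=4$ and stabilizer $G_4\times G_4\times\mu_3$, where the first factor fixes $\ell$ pointwise. The $40$ points $p$ have $n_p=12$ and stabilizer $G_{25}\times\mu_6$. Each plane contains $12$ points $p$. The edges on a line $\ell$ are four points $p$ and the four mirrors of the second factor $G_4$. Resonance occurs only for $k=10,20,30$, and Lemma \ref{pure} gives $H^2(U,L)=W$.

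By (a), the Hodge numbers of $V_\ell$ for $k=10,20,30$ are $(0,0,4)$, $(1,2,1)$ and $(4,0,0)$. By \eqref{dimV}, $\dim V_p=18-18+4=4$. Let $\Pi=\langle x^3+y^3+z^3,xyz\rangle$ be the Hesse pencil. Its nine base points correspond to the lines $\ell$ through $p$. By (c), $V_p^{2,0}$ is $\C$, $\Pi$ and $\Sym^2\Pi$ for $k=10,20,30$. So $V_p^{1,1}=0$. The group $G_{25}$ acts irreducibly on $\Pi$ through $G_4$, the reflections $s_H$ having eigenvalues $1,\ep$. It acts irreducibly on $\Sym^2\Pi$ through the alternating group $\mathfrak A_4$.

The group $G$ is the quotient of the braid group on five strands by the cubes of the generators. So an irreducible $G$-module on which $s_H$ has its eigenvalues in $\{1,\ep\}$ is a module over the Hecke algebra of $\mathfrak S_5$ at a primitive sixth root of unity. This algebra is semisimple, with the usual branching rule \cite{GP}. Its seven simple modules are the $\Lambda^jS_1$, $0\le j\le4$, and two modules $\rho,\rho'$ of dimension $5$, on which $\ep$ has multiplicity $2$ and $3$. A scalar $\zeta\in\mu_6$ acts on them by $\zeta^j$, $\zeta^4$ and $1$, as one sees by taking determinants. It acts on $W$ by $\zeta^{k-4}$. We put $\Lambda=\Lambda^2S_1$.

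We also need some characters of $PSp_4(3)$, see \cite[$U_4(2)$]{At}. The image of $s_H$ is a transvection, and the image of $G_{25}$ is the stabilizer of a point in the symplectic quadrangle. The permutation character on the $160$ flags, minus that on the $40$ points, is $\tau_{15}+\tau_{24}+\tau_{81}$. Here $\tau_j$ is irreducible of degree $j$, and the values at a transvection are $-3,6,0$. The character $\tau_{15}$ is rational, vanishes on elements of order $5$, and has the values $7$ and $3$ on involutions. We put $\tau=\tau_{15}\otimes\det^{-1}$.

\begin{lem}\label{upper}
There are embeddings of $G$-modules
\begin{gather*}
W^{2,0}\subset\C\quad(k=10),\qquad W^{2,0}\subset\Lambda\oplus\tau\quad(k=30),\\
W^{2,0}\subset\rho\quad\text{and}\quad W^{1,1}\subset\overline\Lambda\quad(k=20).
\end{gather*}
Moreover $W^{1,1}=0$ for $k=10,30$.
\end{lem}

\proof
We use Corollary \ref{inj} throughout. The last claim holds because $V^{1,1}=0$. For $k=10$, the group acts trivially on $W^{2,0}$, which then embeds in a single line $V_p^{2,0}$.

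Let $k=20$. The eigenvalues of $s_H$ on $W^{2,0}$ lie in $\{1,\ep\}$, so each constituent is $\rho$ or $\det$. The kernel of $W^{2,0}\to\bigoplus_pV_p^{2,0}$ is a trivial module, hence zero in view of the action of the center. By Frobenius reciprocity the target does not contain $\det$. It contains $\rho$ once, because $\rho|G_{25}$ is the sum of $\Pi$ and of a simple module of dimension $3$.

Still for $k=20$, write $V_\ell^{1,1}=V'_\ell\oplus V''_\ell$, with $V'_\ell=H^{1,0}(P_\ell)\otimes H^{0,1}(\ell)$. Both factors $G_4$ act trivially on $V_\ell^{2,0}$, which is spanned by the fourth power of an invariant quartic. Each tensor factor of $V_\ell$ is the $H^1$ of the curve $w^2=x(x^3+1)$. Up to a scalar, a reflection acts on one of them by $(x,w)\mapsto(\ep x,\ep^2w)$. This map multiplies $dx/w$ by $\bar\ep$ and its conjugate by $\ep$. Hence the reflections $s_H$ of the two factors $G_4$ act on $V'_\ell$ by $1,\bar\ep$, and on $V''_\ell$ by $\bar\ep,1$.

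So the eigenvalues of $s_H$ on $W^{1,1}$ lie in $\{1,\bar\ep\}$, and the central character shows that $W^{1,1}$ is a multiple of $\overline\Lambda$. Since $s_H$ is not a scalar on $\overline\Lambda$, the space $W^{1,1}$ embeds in $\bigoplus_\ell V'_\ell$. This module contains $\overline\Lambda$ exactly once, by Frobenius reciprocity.

Let $k=30$. The module $V_\ell$ is irreducible of dimension $4$, and $s_H$ has eigenvalues $1,\ep$ on it for $H\supset\ell$. So the kernel of $W^{2,0}\to\bigoplus_pV_p^{2,0}$ is a multiple of $\Lambda$. It embeds in $\bigoplus_\ell V_\ell$, which contains $\Lambda$ at most once since $\dim\Lambda<8$. The target is
$$\bigoplus_pV_p^{2,0}=(\tau_{15}\oplus\tau_{24}\oplus\tau_{81})\otimes{\det}^{-1},$$
and $\ep^2$ has multiplicity $3,12,27$ as an eigenvalue of $s_H$ on the three summands.

Let $W'\subset W^{2,0}$ be irreducible, and let $e$ be the multiplicity of $\ep^2$ on it. This eigenvalue is simple on $V_p^{2,0}$ for each of the $12$ points $p\in H$, so $e\le12$. This excludes $\tau_{81}$. By Schur's lemma, the restriction $\pi:W'\to V_p^{2,0}$ satisfies $\pi\pi^*=c\cdot\mathrm{Id}$, with $c\geq0$ independent of $p$. Sum Proposition \ref{norm}(1) over an orthonormal basis of the $\ep^2$-eigenspace, and then over one of $W'$. This gives $e=12c$ and $\dim W'\ge36c=3e$, which excludes $\tau_{24}$.
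\endproof

To see that these modules do occur, we compute an equivariant Euler characteristic using regular elements, in the manner of \cite{DeLo,DL}.

\begin{prop}
The embeddings in Lemma \ref{upper} are isomorphisms.
\end{prop}

\proof
For a simple module $M$, let $\chi_M$ be its multiplicity in $\sum(-1)^jH^j(U,L)$. If $M$ does not occur in $W$, then \eqref{s2} gives $\chi_M\le-[V:M]$. So $M$ occurs in $W$ if $\chi_M>0$, or if $\chi_M=0$ and $M$ occurs in $V$.

For suitable basic invariants, the discriminant of $G$ is that of the quintic $u^5+a_2u^3+a_3u^2+a_4u+a_5$, with $\deg a_j=6j$, see \cite[Section 6.6]{OT}. The stabilizer of $[v]\in U$ is cyclic. Its order $e$ is the gcd of the degrees of the $a_j$ with $a_j(v)\ne0$. The strata of $U/G$ with $e=30,24,12$ are given by $u^5+1$, by $u^5+u$, and by $u^5+u^3+cu$ with $c\ne0,\frac14$. Their Euler characteristics are $1,1,-1$. The remaining stratum $e=6$ has Euler characteristic zero, because
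$$\chi(U)=-1296=25920\,(\tfrac15+\tfrac14-\tfrac12).$$
Let $\sigma\in G$ satisfy $\sigma v=\zeta v$, where $\zeta=\exp(2\pi i/e)$. It acts on the fiber of $L$ by $\zeta^k/\det\sigma=\zeta^{k-40}$. If $r_e$ is the multiplicity of this eigenvalue of $\sigma$ on $M$, then
$$\chi_M=r_{30}+r_{24}-r_{12}.$$

By \cite[Proposition 4.5]{Sp}, the eigenvalues of $\sigma$ on $M$ are the $\zeta^j$, where $j$ runs over the degrees in which $M$ occurs in the coinvariant algebra. For $S_1$ these are $1,7,13,19$. So the exponents for $\Lambda$ are $8,14,20,20,26,32$.

The five degrees for $\rho$ are congruent to $4$ modulo $6$. They are distinct modulo $30$, since $\rho$ has $5$-defect zero. Their sum is $40\cdot2=80$, by Gutkin's formula expressing it as the sum over $H$ of the local exponents of $s_H$ \cite[Chapter 10]{LT}. So they are $4,10,16,22,28$. We obtain the following table.
$$\begin{array}{c|cccc}
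(k,M)&(10,\C)&(20,\rho)&(20,\overline\Lambda)&(30,\Lambda)\\ \hline
(r_{30},r_{24},r_{12})&(1,0,0)&(1,2,3)&(2,2,4)&(2,1,2)\\
\chi_M&1&0&0&1
\end{array}$$
For $(30,\tau)$, the number $r_e$ is the multiplicity of $\zeta^{30}$ on $\tau_{15}$. The values of this character give $r_{30}=3$ and $r_{12}=2r_{24}\le6$, so $\chi_\tau\ge0$.

We saw that $\rho$, $\overline\Lambda$ and $\tau$ occur in $V$. Hence all five modules occur in $W$. By Lemma \ref{upper} and its conjugate, their dimensions force them into the stated Hodge components.
\endproof

So the eigenvalue $-1$ of $h^2$ has multiplicity $5+6+5=16$, and $\pm i$ have multiplicity $1+6+15=22$. The Poincar\'e polynomial of $U$ is $(1+7T)(1+13T)(1+19T)$, and \eqref{euler} completes the proof of Theorem \ref{thm4}.

\section{The exceptional groups of rank at least five}

We now prove Theorem \ref{thm5}. Let $U\subset\PP^{n-1}$ be the complement of $\A(G)$. Restriction to a general $\PP^3$ does not change $H^2(U,L)$, and we apply Section 2 to this section.

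We use the following facts from \cite[Appendix C]{OT}. The dense edges of codimension $2$ and $3$ have type $A_2$, $A_3$ or, for $G_{33}$ and $G_{34}$ only, $G(3,3,3)$. Each such edge $Z$ contains an edge $Z'$ of $\A(G)$ with $n_{Z'}=n_Z+1$, except for the $40$ edges of type $G(3,3,3)$ of $G_{33}$. In particular every dense line of the section contains an edge which is not dense, so $H^2(U,L)=W$ by Lemma \ref{pure}.

\begin{lem}
One has $\eta_Z=0$ for all $\eta\in W$ and all dense points $Z$ of the section.
\end{lem}

\proof
Let $Z$ be resonant, and suppose that $Z'$ exists. Then $\lambda^{n_{Z'}}\ne1$, so $L$ has no cohomology on the local complement at a general point of $Z'$. Hence $\eta$ vanishes on the local complement at a general point of $Z$. The latter is homotopy equivalent to $U_Z\times\C^*$, so $\eta_Z=0$ by (b).

There remain the $40$ points $p$ for $G_{33}$, where $d=45$. They have $n_p=\chi(U_p)=9$ and lie on $12$ dense lines each. By Galois conjugation it is enough to show that $W=0$ for $\alpha=\frac89$, and that $\eta_p=0$ for $\alpha=\frac13$.

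By \eqref{dimV} and (c), $V_p=V_p^{2,0}$ in both cases, of dimension $9$ and $1$ respectively. No other edge contributes to $V^{2,0}$. So $45\|\eta\|^2=9N_p$ for $\eta\in W^{2,0}$. Since $\dim S_8=165>4\cdot40$, some octic is singular at the $40$ points. Then $8\|\eta\|^2\ge2N_p=10\|\eta\|^2$. Thus $W^{2,0}=0$, which gives both claims.
\endproof

By Corollary \ref{inj}, $W=0$ unless $\lambda$ has order $3$. Take $\alpha=\frac23$. Let $m$ be an edge of type $A_2$ in $\PP^{n-1}$, and let $m^\circ$ be its open stratum. A tubular neighborhood of $m^\circ$ meets $U$ in a space $T_m\simeq M_0\times m^\circ$, where $M_0$ is the complement of three lines in $\C^2$. We have
$$H^2(T_m,L)=H^1(M_0,L)\otimes H^1(m^\circ,L')$$
for a nontrivial rank one local system $L'$. The first factor is spanned by the twisted form with numerator $x\,dy-y\,dx$. So $\eta|T_m$ gives a class $\xi_m\in H^1(m^\circ,L')$, whose restriction to the line $m\cap\PP^3$ is $\eta_m$. By the lemma and Corollary \ref{inj}, $\eta=0$ as soon as $\xi_m=0$ for all the $m$ in one hyperplane $H$.

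Since $\eta_m$ has no residues, $\xi_m$ extends across the hyperplanes of $m$ around which $L'$ is trivial. The other hyperplanes of $m$ are the edges of type $A_1\times A_2$. For $E_6,E_7,E_8$ they form the arrangement of the root system orthogonal to $A_2$, of type $A_2\times A_2$, $A_5$ and $E_6$ respectively. These three arrangements have $h^1=\mathrm{Id}$, the first one by the K\"unneth formula. So $\xi_m=0$ and $W=0$.

For $G_{33}$ and $G_{34}$, let $G$ act by $\omega f^{-\alpha}\mapsto(\sigma^*\omega)f^{-\alpha}$, without the twist used before. For $m\subset H$, the reflection $s_H$ acts on $H^2(T_m,L)$ by $-1$. Hence $G$ acts on $W$ by $\det$. In $G_{33}$, the element $-\mathrm{Id}$ has determinant $-1$, but it acts by $(-1)^k=1$ since $k=30$. So $W=0$.

Finally let $G=G_{34}$, and let $M\cong U\times\C^*$ be the complement in $\C^6$. Since $H^1(U,L)=0$ and $G$ acts on $W$ by $\det$, we have
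$$W=H^2(M,L)=H^2(M/G,L'').$$
Here $L''$ has rank one, and its monodromy around the discriminant is $-\exp(\pm\pi i\alpha)$, a primitive sixth root of unity. The space $M/G$ is aspherical \cite{Be}. Its fundamental group $B_{34}$ satisfies
$$H_1(B_{34},\Q[T^{\pm1}])=0,\qquad H_2(B_{34},\Q[T^{\pm1}])=\Q[T^{\pm1}]/(\Phi_6),$$
where the meridians act by $T$, see \cite{Ma} and \cite[Table 5]{Ga}. The universal coefficient theorem gives $\dim W=1$. The coexponents $1,13,19,25,31,37$ give $b_2(U)=6070$, and Theorem \ref{thm5} is proved.

\end{document}
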